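\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\Hh}{{\mathbb H}^3}
\newcommand{\PSLC}{PSL(2,{\mathbb C})}
\newcommand{\hG}{\widehat G}
\newcommand{\Stab}{\mathop{\rm Stab}\nolimits}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]

\begin{document}

\title{On limits of classical Schottky groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which noded Schottky groups are limits of classical Schottky groups. We first show that, in each genus, only finitely many types of noded Schottky groups can occur; for every other type, a Schottky group is non-classical as soon as the elements to be pinched have translation length less than $1/8$. We then show that an acylindrical noded Schottky group is such a limit exactly when it can be defined by possibly tangent circles, and that a maximal noded Schottky group is such a limit exactly when it is neoclassical. We list all these maximal groups. Finally, in every genus at least $3$, we construct a limit of classical Schottky groups such that no group of its type can be defined by circles.
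\end{abstract}
\maketitle

\section*{Introduction}
Non-classical Schottky groups were discovered by Marden \cite{marden} through a study of the limits of classical ones. J{\o}rgensen, Marden and Maskit \cite{JMM} proved that all these limits are geometrically finite, and Yamamoto \cite{yamamoto} found explicit non-classical groups in genus $2$. Hidalgo and Maskit \cite{HM} singled out the ``sufficiently complicated'' maximal noded Schottky groups, which include those of complexity at least $11$, and none of which is neoclassical. Their main theorem says that such a group has a relative conical neighborhood (a particular one-parameter family of Schottky groups converging to it) consisting of non-classical groups.

Our purpose is to give the sharp form of that theorem, and to go beyond maximal groups. We show that a maximal noded Schottky group has a \emph{full} neighborhood containing no classical Schottky group if and only if it is not neoclassical, and we list the neoclassical ones in every genus (Theorem \ref{thm:max}). More generally, an acylindrical noded Schottky group is a limit of classical groups if and only if it can be defined by circles that are allowed to touch (Theorem \ref{thm:acyl}). With no hypothesis on the noded group, only finitely many types in each genus contain a limit of classical groups. For all other types there is an explicit neighborhood, independent of the type and of the genus: a Schottky group is non-classical if the elements to be pinched have translation length less than $1/8$ (Theorem \ref{thm:short} and Corollary \ref{cor:types}).

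One might expect every limit of classical Schottky groups to be definable by circles. This is false, even up to type (Theorem \ref{thm:example}). We do not determine exactly which non-acylindrical groups, within the finitely many possible types, are limits of classical groups.

The difficulty throughout is that the classical generators of a convergent sequence of groups need not converge. Our basic observation is that a loxodromic transformation mapping a disc into itself can shrink it only by an amount controlled by its hyperbolic part, however large its rotation may be. This gives a collar lemma for classical Schottky groups of the same shape as the one for Fuchsian groups. The collar lemma bounds the word length of short geodesics, and it forces strong convergence. We can then pass to the limit of the whole invariant family of circles; in the acylindrical case, the circles that matter are pinned down by parabolic fixed points.

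Taking limits of the defining circles goes back to \cite{marden} and \cite{JMM}. Following the circles across thrice punctured spheres, and recording their tangencies in a planar graph, are ideas from \cite{HM}, where it is shown that there are only finitely many maximal neoclassical groups in each genus. Hidalgo \cite{hidalgo} made a sufficiently complicated group of genus $3$ explicit. Gilman and Waterman \cite{GW} determined which groups with two parabolic generators can be defined by possibly tangent circles; we use their terminology, and in genus $2$ our list agrees with their result.

\section{Schottky groups defined by circles}

\subsection{Definitions}
A \emph{disc} is an open round disc in $\Ch$. We write $D^*$ for the other disc bounded by $\partial D$. Two circles \emph{cross} if they are distinct and have two points in common. An element of a group is \emph{primitive} if it is not a proper power. The limit set and the regular set are denoted by $\Lambda$ and $\Omega$. Unless stated otherwise, the genus $p$ is at least $2$.

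\medskip\noindent
{\bf Definition 1:} A \emph{classical $T$-Schottky group} of genus $p$ is a group generated by M\"obius transformations $a_1,\ldots,a_p$, for which there are pairwise disjoint discs $D_1,D_1',\ldots,D_p,D_p'$ with $a_i(D_i^*)=D_i'$. It is a \emph{classical Schottky group} if generators and discs can be chosen so that the closed discs are disjoint. It is \emph{neoclassical} if they can be chosen so that every point of tangency is a parabolic fixed point.

\medskip\noindent
{\bf Definition 2:} A \emph{noded Schottky group} of genus $p$ is a geometrically finite Kleinian group $\hG$ which is free of rank $p$. Two such groups have the same \emph{type} if there is an isomorphism between them matching their parabolic elements. We say that $\hG$ is a \emph{limit of classical Schottky groups} if there are isomorphisms $\rho_n$ of $\hG$ onto classical Schottky groups $G_n$ with $\rho_n(g)\to g$ for all $g\in\hG$. Nothing is assumed about the classical generators of $G_n$.

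\medskip\noindent
{\bf Definition 3:} A noded Schottky group is \emph{acylindrical} if the components of $\Omega$ are Jordan domains, and the boundaries of distinct components meet only at parabolic fixed points.

\medskip
Neoclassical groups are noded Schottky groups \cite{combiv}. We use the following standard facts; see \cite{HM} and \cite{KMS}. A noded Schottky group uniformizes a connected noded Riemann surface, with one node for each conjugacy class of maximal parabolic subgroups. There are at most $3p-3$ nodes, and the group is \emph{maximal} if there are exactly $3p-3$. In that case the surface has $2p-2$ parts, all thrice punctured spheres; the components of $\Omega$ are discs; and two of them touch at each parabolic fixed point. Maximal groups of the same type are conjugate by a conformal or anticonformal map \cite{KMS}.

The intersection of the boundaries of two components is the limit set of their common stabilizer \cite{intersections}. Hence a maximal group is acylindrical unless two components share their boundary circle. In that case $p=2$ and the group is the Fuchsian group of the thrice punctured sphere.

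Every classical $T$-Schottky group is a limit of classical Schottky groups: replace $a_i$ by $k_i'a_ik_i^{-1}$, where $k_i$ and $k_i'$ are close to the identity, $k_i(\overline{D_i})\subset D_i$ and $k_i'(\overline{D_i'})\subset D_i'$.

\subsection{The tree of circles}\label{sec:tree}
Let $G$ be a classical $T$-Schottky group, with given discs and generators. It is discrete, and free on these generators. The \emph{tiles} are the translates of the complement of the $2p$ discs, and the \emph{circles of $G$} are the translates of their boundaries. Tiles and circles are the vertices and edges of the Cayley tree of $G$. A directed edge carries a letter $a_i^{\pm1}$, and determines the disc into which it points. Along a path without backtracking these discs strictly decrease. No two circles of $G$ cross. Each $\gamma\neq1$ translates a line of the tree, its \emph{tree axis}, by its cyclically reduced word length $|\gamma|$.

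Conversely, suppose that a group acts freely, with finite quotient, on a tree whose directed edges correspond to discs nested in this way, the edges leaving a vertex giving disjoint discs. Lift a maximal tree of the quotient graph. The edges leaving the lift give disjoint discs which are paired by a free basis, as in Definition 1. Applying this to a minimal invariant subtree, we see that a non-trivial finitely generated subgroup of a classical Schottky group is classical.

A point on a circle $C$ of $G$ belongs to $\Omega$ unless it lies on another circle of one of the two adjacent tiles. So $C\cap\Lambda$ is finite. Each closed disc bounded by $C$ contains infinitely many limit points; hence so does each open disc.

\begin{Lem}\label{lem:lines}
Suppose that $\gamma(z)=z+1$ belongs to $G$. The circles of $G$ through $\infty$ are exactly the edges of the tree axis of $\gamma$. They are parallel non-horizontal lines, and there are $|\gamma|$ of them modulo $\langle\gamma\rangle$.
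\end{Lem}
\begin{proof}
A disc $D$ pointing forward along the tree axis satisfies $\gamma(D)\subsetneq D$, so it is a half-plane with non-horizontal boundary. Any further circle through $\infty$ would be a parallel line strictly between two consecutive lines of the axis. But these two lines bound a tile whose other discs are bounded, and every circle of $G$ lies in the closure of a disc of that tile.
\end{proof}

\subsection{Thrice punctured spheres}
A hyperbolic thrice punctured sphere has exactly six simple complete geodesics. Three of them, the \emph{seams}, join distinct punctures. The other three, the \emph{loops}, join a puncture to itself and separate the other two punctures.

\begin{Lem}\label{lem:pants}
Let $H\subset G$ be a Fuchsian group acting on a disc $\Delta$, where $\Delta/H$ is a thrice punctured sphere. A circle of $G$ that crosses $\partial\Delta$ does so at two parabolic fixed points of $H$, and the geodesic of $\Delta$ joining them projects to a seam or a loop. The geodesics so obtained are either three seams, or two seams, or a loop and the two seams disjoint from it. The word lengths of the three punctures are then $(2,2,2)$, $(1,1,2)$ or $(1,1,4)$, respectively.
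\end{Lem}
\begin{proof}
Distinct circles of $G$ do not cross, so their pairs of points on $\partial\Delta$ are distinct and unlinked. The corresponding geodesics therefore project to disjoint simple complete geodesics. By Lemma \ref{lem:lines}, the number of their ends at a puncture is the word length of that puncture, which is positive. The three families listed are the only disjoint ones reaching every puncture.
\end{proof}

\section{Inequalities for classical Schottky groups}
Let $\gamma$ be loxodromic, with translation length $\ell$ and rotation angle $\theta\in(-\pi,\pi]$. Let $h$ be the pure translation by $\ell$ along the same directed axis, and set $\tau_\gamma(x)=d(x,hx)$ for $x\in\Hh$. If $r$ is the distance from $x$ to the axis, then
\begin{equation}\label{eq:disp}
\sinh\frac{\tau_\gamma(x)}2=\sinh\frac\ell2\cosh r,\qquad
\sinh^2\frac{d(x,\gamma x)}2=\sinh^2\frac{\tau_\gamma(x)}2+\sin^2\frac\theta2\sinh^2r .
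\end{equation}
Let $m_x$ be the visual measure on $\Ch$ seen from $x$, with total mass $1$.

\begin{Lem}\label{lem:half}
If $D$ is a disc, $\gamma(D)\subset D$ and $\tau_\gamma(x)\le1/7$, then $m_x(\gamma D)>\frac12m_x(D)$.
\end{Lem}
\begin{proof}
Let $s_D(y)$ be the signed distance from $y$ to the plane spanning $\partial D$, negative on the side of $D$. Then $m_x(D)=(1+e^{2s_D(x)})^{-1}$. In the hyperboloid model, $\sinh s_D(y)=\langle y,v\rangle$ for a unit spacelike vector $v$. The inclusion $\gamma(D)\subset D$ gives $\langle y,\gamma v-v\rangle\ge0$ for all $y\in\Hh$.

Let $\iota$ be the half-turn about the axis of $\gamma$. As linear maps, $(1+\iota)(\gamma-1)=2(h-1)$; one checks this on the span of the axis and on its orthogonal complement. Hence
$$\langle x,\gamma v-v\rangle\le\langle x+\iota x,\gamma v-v\rangle=2\langle x,hv-v\rangle .$$
Write $s=s_D(x)$ and $\tau=\tau_\gamma(x)$. Since $s_{hD}(x)=s_D(h^{-1}x)\le s+\tau$,
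$$\sinh s_{\gamma D}(x)\le2\sinh(s+\tau)-\sinh s=\tfrac12\left[(2e^{\tau}-1)e^s-(2e^{-\tau}-1)e^{-s}\right].$$
For $\tau\le1/7$ we have $2e^\tau-1<7/5$ and $2e^{-\tau}-1>5/7$. So $s_{\gamma D}(x)\le s+\log(7/5)$, and $m_x(\gamma D)\ge\frac{25}{49}m_x(D)$.
\end{proof}

\begin{Prop}\label{prop:collar}
If $\gamma_1$ and $\gamma_2$ are non-commuting elements of a classical Schottky group, then $\max\{\tau_{\gamma_1}(x),\tau_{\gamma_2}(x)\}>1/7$ for every $x\in\Hh$.
\end{Prop}
\begin{proof}
Suppose that both numbers are at most $1/7$. The two tree axes have only finitely many edges in common.

Assume first that they share an edge. Inverting $\gamma_2$ if necessary, both elements move in the same direction along the common segment. Let $D$ be the forward disc of the last common edge, and let $B_i$ be that of the next edge on the axis of $\gamma_i$. Then $B_1$ and $B_2$ are disjoint subsets of $D$, and $\gamma_i(D)\subset B_i$. This contradicts Lemma \ref{lem:half}.

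If they share no edge, take a closest pair of vertices, one on each axis. Let $A_i$ and $B_i$ be the discs of the edges leaving the $i$th vertex backward and forward along the $i$th axis. These four discs are disjoint. Since $\gamma_i(A_i^*)\subset B_i\subset A_i^*$, Lemma \ref{lem:half} gives $m_x(B_i)>\frac12(1-m_x(A_i))$. Thus $m_x(A_i)+m_x(B_i)>\frac12$ for $i=1,2$, which is impossible.
\end{proof}

\begin{Prop}\label{prop:strong}
Let the noded Schottky group $\hG$ be the limit of the classical Schottky groups $G_n$. Then the convergence is strong. In particular, every accumulation point in $\PSLC$ of a sequence $g_n\in G_n$ belongs to $\hG$.
\end{Prop}
\begin{proof}
Let $\gamma\in\hG$ be parabolic, and let $\ell_n+i\theta_n\to0$ be the complex length of $\rho_n(\gamma)$. By McMullen \cite{mcmullen} (see also \cite{JM}), algebraic convergence to a geometrically finite group is strong provided that $\theta_n^2/\ell_n\to0$ for every such $\gamma$.

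Fix $x\in\Hh$ and a conjugate $\gamma'$ of $\gamma$ not commuting with $\gamma$. By Proposition \ref{prop:collar}, the axis of one of $\rho_n(\gamma)$, $\rho_n(\gamma')$ is at a distance $r_n$ from $x$ with $\sinh(\ell_n/2)\cosh r_n>\sinh(1/14)$. So $r_n\to\infty$. Both elements move $x$ a bounded distance, so $|\sin(\theta_n/2)|\sinh r_n$ is bounded, by \eqref{eq:disp}. Hence $\theta_n=O(\ell_n)$.
\end{proof}

\section{Short geodesics and non-classical Schottky groups}
Call an element of a Schottky group \emph{short} if it is primitive and has translation length less than $1/8$.

\begin{Thm}\label{thm:short}
For each $p\ge1$ there is a number $N(p)$ such that every classical Schottky group $G$ of genus $p$ has a free basis in which every short element is conjugate to a word of length at most $N(p)$.
\end{Thm}

Let $K$ be the convex hull of $\Lambda$ in $\Hh$, and let $\lambda_0$ be the bottom of the spectrum of the Laplacian on $\Hh/G$. Doyle \cite{doyle} proved that $\lambda_0$ has a universal positive lower bound for classical Schottky groups. Canary \cite{canary} proved that, for geometrically finite manifolds of infinite volume, $\lambda_0\operatorname{vol}(K/G)$ is at most a universal constant times $|\chi(\partial K/G)|$. Therefore $\operatorname{vol}(K/G)=O(p)$. Also, if $\Lambda$ does not lie on a circle, then $K/G$ is a handlebody whose boundary, in its path metric, is a hyperbolic surface of area $4\pi(p-1)$ \cite[Ch.~8]{thurston}.

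\begin{proof}[Proof of Theorem \ref{thm:short}]
We use induction on $p$, with $N(1)=1$. A small perturbation keeps $G$ classical and keeps its finitely many classes of short elements short. So we may assume that $\Lambda$ does not lie on a circle. If $G$ is a non-trivial free product with every short element conjugate into a factor, we apply the induction hypothesis to the factors, which are classical by Sect.~\ref{sec:tree}. We assume that there is no such decomposition. By Lemma \ref{lem:meridian} below, intrinsic discs of radius less than $1/8$ on $\partial K$ are then embedded.

For each short $\gamma$, define the \emph{tube} $U_\gamma=\{\tau_\gamma<1/8\}$, a convex neighborhood of its axis. Let $Z$ be the complement in $K$ of all the tubes. Every $g\ne1$ is a power of a primitive element $\gamma$, and, by \eqref{eq:disp}, $d(x,gx)\ge\tau_\gamma(x)\ge1/8$ for $x\in Z$. Set $\delta=1/10$, and choose a maximal $G$-invariant $\delta$-separated set $\mathcal N\subset Z$. Each orbit in $Z$ is itself $\delta$-separated, so the open balls $B(x,\delta)$, $x\in\mathcal N$, cover $Z$.

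The balls $B(x,\delta/2)$, $x\in\mathcal N$, are disjoint and are freely permuted by $G$. Each contains either a ball of radius $\delta/4$ lying in $K$, or an intrinsic disc of radius $\delta/4$ on $\partial K$. The bounds on volume and area show that $\mathcal N$ consists of $O(p)$ orbits.

The function $\log\sinh(\tau_\gamma/2)$ is $1$-Lipschitz, by \eqref{eq:disp}, and $e^\delta\sinh(1/16)<\sinh(1/14)$. So if $B(x,\delta)$ meets $U_\gamma$, then $\tau_\gamma(x)<1/7$. By Proposition \ref{prop:collar}, distinct tubes are disjoint, and each of our balls meets at most one tube. Conversely, $K$ is connected and is not contained in a tube, so each tube meets one of the balls. Hence there are $O(p)$ orbits of tubes.

For each tube choose, equivariantly, a generator $\gamma$ of its stabilizer and an affine coordinate $u$ on the axis with $u\circ\gamma=u+1$. Extend $u$ to $\Hh$ by orthogonal projection, and cover the tube by the convex \emph{slabs}
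$$U_{\gamma,j}=U_\gamma\cap\{j-1<u<j+1\},\qquad j\in{\mathbb Z}.$$
On $B(x,\delta)$, where $x\in Z$, we have $\sinh(\ell/2)\cosh r\ge e^{-\delta}\sinh(1/16)$. Also $\sinh(\ell/2)\le8\ell\sinh(1/16)$, since $\ell<1/8$. Therefore
$$|\nabla u|=\frac1{\ell\cosh r}\le8e^\delta<9$$
on this ball, and the ball meets at most four slabs. Since $\mathcal N$ is $\delta$-separated, it also meets a universally bounded number of the other balls.

The balls and slabs, intersected with $K$, form an open cover of $K$ by convex sets, so the nerve of this cover is contractible. (This use of a nerve is standard; compare \cite{BGLM}.) The torsion-free group $G$ acts freely on its vertices, and hence acts freely on the nerve. By the above there are $O(p)$ orbits of simplices having a ball as a vertex. The remaining simplices are single slabs and pairs of consecutive slabs, which also form $O(p)$ orbits. Thus $G$ is the fundamental group of a $2$-complex with $O(p)$ vertices, edges and triangles. Since $\gamma(U_{\gamma,0})=U_{\gamma,1}$, the conjugacy class of each short element is represented by a single closed edge.

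For given $p$ there are finitely many such complexes. For each one whose fundamental group is free, fix a free basis. Take $N(p)\ge N(p-1)$ to bound the cyclically reduced lengths of all the closed edges in these bases.
\end{proof}

\begin{Lem}\label{lem:meridian}
Let $G$ be a Schottky group of genus at least $2$ whose limit set does not lie on a circle. If $\partial K$ contains a homotopically non-trivial loop of length less than $1/4$, then $G$ is a non-trivial free product with every short element conjugate into a factor.
\end{Lem}
\begin{proof}
On a closed hyperbolic surface, a closed geodesic of length less than $1/4$ is a power of a simple one. As $G$ is torsion-free, we obtain a simple closed geodesic on $\partial K/G$, of length less than $1/4$, which is trivial in $G$. It bounds a disc in the handlebody $K/G$, and so splits $G$ as a non-trivial free product. If a short element $\gamma$ is not conjugate into a factor, it acts hyperbolically on the tree dual to the lifts of this disc. Then some lift $\mu$ of the geodesic separates the fixed points of $\gamma$ on the sphere $\partial K\cup\Lambda$.

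The loop $\mu$ divides $\Lambda$ into disjoint closed sets $X$ and $Y$. Fix $o\in\mu$. A geodesic from $X$ to $Y$ lies in the closed ball $K\cup\Lambda$, and so meets the cone from $o$ over $\mu$. It therefore passes within $1/8$ of $o$.

Normalize so that $\gamma(z)=\kappa z$, with $1<|\kappa|<e^{1/8}$, $0\in X$ and $\infty\in Y$. The $\gamma$-orbit of a third limit point passes from $X$ to $Y$, so after rescaling we have $1\in X$ and $\kappa\in Y$. In the upper half-space, some point $(0,t)$ of the axis is within $1/8$ of $o$. It is then within $1/4$ of both geodesics $(1,\infty)$ and $(0,\kappa)$. The hyperbolic sines of these two distances are $1/t$ and $t/|\kappa|$. So $\sinh^2(1/4)\ge1/|\kappa|>e^{-1/8}$, which is false.
\end{proof}

\begin{Cor}\label{cor:types}
In each genus $p$, all but finitely many types of noded Schottky groups $\hG$ have the following property. If $\rho$ is an isomorphism of $\hG$ onto a Schottky group $G$, and $\rho(\gamma)$ has translation length less than $1/8$ for every primitive parabolic $\gamma\in\hG$, then $G$ is not classical. In particular, $\hG$ is not a limit of classical Schottky groups.
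\end{Cor}
\begin{proof}
If $G$ is classical, then in some basis the primitive parabolic conjugacy classes of $\hG$ are cyclic words of length at most $N(p)$. There are finitely many sets of such words, and the set determines the type.
\end{proof}

\section{Acylindrical noded Schottky groups}

\begin{Thm}\label{thm:acyl}
An acylindrical noded Schottky group is a limit of classical Schottky groups if and only if it is a classical $T$-Schottky group.
\end{Thm}

We have already seen that the condition is sufficient. For the rest of this section, $\hG$ is acylindrical, with limit set $\Lambda$, and is the limit of the classical Schottky groups $G_n=\rho_n(\hG)$. We fix defining circles for each $G_n$.

\subsection{The limit set}
By Definition 3, $\Lambda$ does not lie on a circle. Any four limit points can be moved by $\hG$ into any non-empty open subset of $\Lambda$. So every circle meets $\Lambda$ in a nowhere dense subset of $\Lambda$.

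We also need that $\Lambda\setminus\{z\}$ is connected for every $z\in\Ch$. Suppose that it is the disjoint union of non-empty relatively closed sets $X$ and $Y$. For each component $\Delta$ of $\Omega$, the connected set $\partial\Delta\setminus\{z\}$ lies in $X$ or in $Y$; adjoin $\Delta$ to that set. This partitions $\Ch\setminus\{z\}$ into two sets. They are relatively closed, for if points of components $\Delta_k$ converge to a limit point, then so do points of $\partial\Delta_k$. This is impossible.

For a disc $D$, let $\Lambda_D$ be the closure of $\Lambda\cap D$, so that $\Lambda=\Lambda_D\cup\Lambda_{D^*}$. The circle $\partial D$ is \emph{essential} if both sets are non-empty, and the points of $\Lambda_D\cap\Lambda_{D^*}$ are its \emph{crossing points}. By the above, an essential circle has at least two crossing points.

\subsection{Limit circles and limit tiles}
All limits in $n$ are taken along a fixed non-principal ultrafilter. A \emph{limit circle} is a circle, not reduced to a point, which is the limit of a sequence of circles of the groups $G_n$. The set of limit circles is closed and $\hG$-invariant, and no two of them cross.

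Choose a tile $\Pi_n$ of $G_n$ for each $n$, and consider the $2p$ sequences of complementary discs. Discard those that shrink to points. If at least two remain, their limits are pairwise disjoint discs. We call this collection $\Theta$ of discs a \emph{limit tile}, unless it has the form $\{D,D^*\}$. The \emph{exterior} of $\Theta$ is the complement of the closures of its discs; it is non-empty.

\begin{Lem}\label{lem:tiles}
{\rm(i)} The exterior of a limit tile lies in $\Omega$.

{\rm(ii)} A disc belongs to at most one limit tile.

{\rm(iii)} If $\Theta\neq\Theta'$ are limit tiles, there are $D\in\Theta$ and $E\in\Theta'$ with $E^*\subset D$.

{\rm(iv)} There are finitely many $\hG$-orbits of limit tiles with at least three discs.
\end{Lem}
\begin{proof}
(i) Each loxodromic fixed point of $\hG$ is a limit of fixed points of the $G_n$, which lie outside $\Pi_n$. So the only limit points in the exterior are among the finitely many points to which discs shrink. Since $\Lambda$ is perfect, there are none.

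(ii) Suppose that $D$ arises from both $\Pi_n$ and $\Pi_n'$. A point of $D^*$ close to a generic point of $\partial D$ is interior to both tiles for almost all $n$. So $\Pi_n=\Pi_n'$ for almost all $n$.

(iii) Let $D_n$ be the disc of $\Pi_n$ pointing to $\Pi_n'$, and let $E_n$ be the disc of $\Pi_n'$ pointing to $\Pi_n$. Then $E_n^*\subset D_n$. Each of $D_n$, $E_n$ contains all but one of the discs of the other tile, so neither shrinks to a point.

(iv) Label the discs of each tile of $G_n$ equivariantly by $1,\ldots,2p$. Suppose that the same set of at least three labels survives for $\Pi_n$ and for $g_n(\Pi_n)$, where $g_n\in G_n$. A divergent sequence of M\"obius transformations tends to a constant away from one point, and no point lies in the closures of three disjoint discs. Hence $g_n$ converges in $\PSLC$. Its limit lies in $\hG$, by Proposition \ref{prop:strong}, and it maps the one limit tile to the other.
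\end{proof}

\begin{Lem}\label{lem:cross}
Let $D$ belong to a limit tile $\Theta$, and suppose that $\partial D$ is essential. Then every crossing point of $\partial D$ is a parabolic fixed point, and $\Theta$ has at least three discs.
\end{Lem}
\begin{proof}
By Lemma \ref{lem:tiles}(i), $\Lambda_{D^*}$ lies in the closures of the other discs of $\Theta$. So each crossing point is a point of tangency of $D$ with some $E\in\Theta$. As there are at least two crossing points, $\Theta$ has at least three discs.

Put the crossing point at $\infty$, with $D=\{\Re z<-1\}$ and $E=\{\Re z>1\}$. The other discs are bounded, and $\Lambda$ accumulates at $\infty$ from both $\overline D$ and $\overline E$. The two ends of the imaginary axis lie in components $\Delta_+$ and $\Delta_-$ of $\Omega$, both having $\infty$ on their boundary.

Suppose that $\Delta_+=\Delta_-$. Then there is a Jordan curve in $\Delta_+\cup\{\infty\}$ which agrees with the imaginary axis near $\infty$. It has limit points on both sides. But the complement of $\Delta_+\cup\{\infty\}$ is connected, because $\Delta_+$ is a Jordan domain. Thus $\Delta_+\neq\Delta_-$, and $\infty$ is a parabolic fixed point by Definition 3.
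\end{proof}

\begin{Lem}\label{lem:gap}
Normalize so that $\gamma(z)=z+1$ belongs to $\hG$. The limit circles through $\infty$ form a non-empty closed family of parallel non-horizontal lines, which does not fill the plane. Every other limit circle has Euclidean diameter at most $1$. For each strip complementary to this family, the two half-planes outside it belong to a common limit tile.
\end{Lem}
\begin{proof}
The lines are parallel because they do not cross. If they filled the plane, they would cross their images under an element of $\hG$ that moves $\infty$.

Let $\gamma_n=\rho_n(\gamma)$ and $x\in\Hh$. Choose a forward disc $D_n$ on the tree axis of $\gamma_n$ so that $x$ lies in the half-space over $D_n$, but not in the one over $\gamma_n(D_n)$. The plane spanning $\partial D_n$ meets the segment from $x$ to $\gamma_n^{-1}x$. So $D_n$ converges to a disc $D$ with $\gamma(D)\subset D$, and $D$ must be a half-plane. If $\partial D$ is horizontal, then $\gamma(D)=D$, and $x$ lies on the plane spanning $\partial D$. This cannot happen for every $x$, since the lines do not fill the plane. So there is a non-horizontal limit line. Every limit circle missing $\infty$ lies between two consecutive $\gamma$-translates of this line, which bounds its diameter.

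Now let $D\subset E$ be the half-planes to the left of the two sides of a complementary strip. They are limits of discs $D_n\subset E_n$ bounded by circles of $G_n$. The path joining these two edges of the tree gives an increasing chain of discs from $D_n$ to $E_n$. Fix a point $w$ in the strip, and take consecutive discs $A_n\subset B_n$ of the chain with $w\in B_n\setminus A_n$. Then $A_n$ and $B_n^*$ are discs of one tile. The limits of $A_n$ and $B_n$ lie between $D$ and $E$, so they are half-planes bounded by limit lines. There are no such lines in the strip, so the choice of $w$ gives $A_n\to D$ and $B_n\to E$.
\end{proof}

\subsection{The limit tree}
\begin{proof}[Proof of Theorem \ref{thm:acyl}]
Let $D$ belong to a limit tile, with $C=\partial D$ essential. By Lemma \ref{lem:cross}, $C$ passes through two parabolic fixed points. By the diameter bound in Lemma \ref{lem:gap}, every limit circle sufficiently near $C$ passes through both of them, and so equals $C$. Putting one of them at $\infty$, we see that $C$ has a complementary strip on each side. Hence $D^*$ also belongs to a limit tile, which is unique by Lemma \ref{lem:tiles}(ii).

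Define a graph $\mathcal T$ as follows. Its vertices are the limit tiles having an essential circle. Each such circle $\partial D$ is an edge, joining the limit tile containing $D$ to the one containing $D^*$. The graph is non-empty, since the lines in Lemma \ref{lem:gap} are essential. It has no circuits, since discs strictly decrease along a path without backtracking. By Lemmas \ref{lem:tiles}(iv) and \ref{lem:cross}, $\mathcal T/\hG$ is finite. The stabilizer in $\PSLC$ of a finite collection of at least three disjoint discs is compact, and $\hG$ is discrete and torsion-free. So $\hG$ acts freely on $\mathcal T$. By Sect.~\ref{sec:tree}, it only remains to prove that $\mathcal T$ is connected.

Each vertex has at least two discs meeting $\Lambda$, by Lemma \ref{lem:tiles}(i) and the fact that circles are nowhere dense in $\Lambda$. Thus $E^*$ meets $\Lambda$ for every disc $E$ of a vertex. Let $\Theta_0\ne\Theta'$ be vertices. Choose $D_0\in\Theta_0$ containing $E^*$ for some $E\in\Theta'$, as in Lemma \ref{lem:tiles}(iii). Then $\partial D_0$ is essential. Follow this edge to a vertex $\Theta_1$, and repeat as long as $\Theta'$ has not been reached. The path does not backtrack, because each disc $D_k$ contains the exterior of $\Theta'$.

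Suppose that the path is infinite. Each $D_k$ contains one of the finitely many discs $E^*$, $E\in\Theta'$, and each $D_k^*$ contains $D_0^*$. Fix $x$ in the convex hull of $\Lambda$. Seen from $x$, the diameters of $\Lambda_{D_k}$ and $\Lambda_{D_k^*}$ are then bounded away from zero. On a subsequence, $D_k=g_k(D)$ for one disc $D$ and distinct $g_k\in\hG$, and $x_k=g_k^{-1}(x)$ converges to some $\xi\in\Lambda$. Seen from $x_k$, the diameters of $\Lambda_D$ and $\Lambda_{D^*}$ are bounded away from zero. So both compact sets contain $\xi$, and $\xi$ is a parabolic fixed point by Lemma \ref{lem:cross}.

Normalize as in Lemma \ref{lem:gap}, with $\xi=\infty$, and write $x_k=(z_k,t_k)$ in the upper half-space. Since $\hG$ is geometrically finite and free, $\Lambda\setminus\{\infty\}$ lies in a horizontal strip, and so do the $z_k$. The heights $t_k$ are bounded, by Shimizu's lemma. We may therefore suppose that $\Re z_k\to+\infty$, the case of $-\infty$ being symmetric. Since $\partial D$ is a non-horizontal line, one of $\Lambda_D$, $\Lambda_{D^*}$ lies in a set $\{\Re z\le R\}\cup\{\infty\}$. The diameter of this set, seen from $x_k$, tends to zero. This contradiction shows that $\mathcal T$ is connected.
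\end{proof}

\section{Maximal noded Schottky groups}

\subsection{Three families of neoclassical groups}\label{sec:list}
A \emph{triangular packing} is a set of $k\ge3$ pairwise disjoint discs with $3k-6$ points of tangency; that is, all its interstices are triangles. Consider the following groups.
\begin{itemize}
\item[(a)] The orientation-preserving half of the group generated by the reflections in the circles of a triangular packing with $p+1$ discs.
\item[(b)] The orientation-preserving half of the group generated by the antipodal map $J(z)=-1/\bar z$ and the reflections in the circles of a $J$-invariant triangular packing with $2p$ discs.
\item[(c)] For $p=2$, the Apollonian group, generated by $a(z)=z+2$ and $b(z)=z/(iz+1)$.
\end{itemize}

In (c), the elements $a$, $b$ and $[a,b]$ are parabolic. The circles $\Re z=\pm1$ and $|z\pm i|=1$ are defining circles, tangent at the parabolic fixed points $0$, $\infty$, $\pm1\pm i$. So this group is maximal and neoclassical.

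For the other two, let $J$ be any anticonformal involution interchanging $2p$ disjoint discs in pairs. Write $D'=J(D)$, let $r_D$ be the reflection in $\partial D$, and set $b_D=Jr_D$. Then
\begin{equation}\label{eq:b}
b_D(D^*)=D',\qquad b_{D'}=b_D^{-1},\qquad b_E^{-1}b_D=r_Er_D .
\end{equation}
If $D$ and $E$ are tangent, $r_Er_D$ is parabolic and fixes the point of tangency. So the $b_D$ generate a neoclassical group, which is the orientation-preserving half of the group generated by $J$ and the $r_D$. Distinct $J$-orbits of tangencies give non-conjugate maximal parabolic subgroups, as one sees from the words $b_D$ (when $E=D'$) and $b_E^{-1}b_D$ (otherwise).

In (b) there are $3p-3$ such orbits. In (a), let $J$ be the reflection in one of the circles, and use the other $p$ discs and their images; again there are $3p-3$ orbits. Thus all these groups are maximal and neoclassical.

\subsection{The classification}
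\begin{Thm}\label{thm:max}
For a maximal noded Schottky group $\hG$ of genus $p\ge2$, the following are equivalent.
\begin{itemize}
\item[(i)] $\hG$ is a limit of classical Schottky groups.
\item[(ii)] $\hG$ is neoclassical.
\item[(iii)] $\hG$ is conjugate to one of the groups {\rm(a)}, {\rm(b)}, {\rm(c)}.
\end{itemize}
Thus every other maximal noded Schottky group has a neighborhood, in the space of representations, that contains no classical Schottky group.
\end{Thm}
\begin{proof}
We know that (iii) implies (ii), and that (ii) implies (i). Assume (i). If $\hG$ is Fuchsian, it is the group (a) with three discs. Otherwise it is acylindrical, and by Theorem \ref{thm:acyl} it is a classical $T$-Schottky group. We fix its discs and generators.

Let $C$ be a circle of $\hG$. If $C$ meets a component $\Delta$ of $\Omega$, it crosses $\partial\Delta$, for otherwise one side of $C$ would contain no limit points. Since $C\cap\Lambda$ is finite, Lemma \ref{lem:pants} shows that it consists of parabolic fixed points. The same lemma shows that every primitive parabolic element has word length $1$, $2$ or $4$.

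\smallskip
\emph{Case 1: some primitive parabolic element $w$ has length $4$.} Let $\Delta$ and $\widetilde\Delta$ be the two components touching at its fixed point. Let $C_0,\ldots,C_3$ be consecutive edges of its tree axis, with letters $u_0,\ldots,u_3$. By Lemma \ref{lem:pants}, in $\Delta$ these circles alternately give seams and the loop; say that $C_1$ and $C_3$ give the loop. A small curve about the puncture crosses the loop twice, in opposite directions. So an element of $\Stab(\Delta)$ maps the edge $C_1$ to the edge $C_3$ reversed, and $u_3=u_1^{-1}$. The circles $C_0$ and $C_2$ leave $\Delta$ at fixed points of parabolic elements of length $1$. By Lemma \ref{lem:lines}, these elements are conjugate to $u_0^{\pm1}$ and $u_2^{\pm1}$.

An edge of the Cayley tree lies on only one tree axis of elements of length $1$. So if $C_0$ also gave a seam in $\widetilde\Delta$, it would leave $\Delta$ and $\widetilde\Delta$ at the same point. These disjoint discs would then have two common boundary points, and $\hG$ would be Fuchsian. Hence the roles are exchanged in $\widetilde\Delta$, so that $u_2=u_0^{-1}$ and $u_1$ is parabolic.

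The two parts meeting at the node of $w$ now contain both punctures of each of the nodes of $w$, $u_0$ and $u_1$, and no other punctures. As the noded surface is connected, $p=2$. Thus $\hG$ is generated by two parabolic elements with parabolic commutator. Conjugate them to $z+2$ and $z/(\lambda z+1)$. The commutator has trace $2+4\lambda^2$, so $\lambda=\pm i$, and we have (c).

\smallskip
\emph{Case 2: all primitive parabolic elements have length at most $2$.} Let $W$ be the plane graph whose vertices are the $2p$ discs, with one edge for each point of tangency lying in $\Lambda$. It has no loops or multiple edges. It is connected, because the connected set $\Lambda$ is covered by the closed discs and meets each of them.

For each of these discs $D$, let $D'$ be its partner, and let $a_D$ be the letter with $a_D(D^*)=D'$. Suppose that $D$ and $E$ touch at $z\in\Lambda$. By Lemma \ref{lem:lines}, $\partial D$ and $\partial E$ are consecutive edges on the tree axis of the primitive parabolic element fixing $z$. If this element has length $1$, then $E=D'$, and it is $a_D^{\pm1}$. If it has length $2$, then $E\ne D'$, and it is $(a_E^{-1}a_D)^{\pm1}$. In both cases $a_D(z)=a_E(z)$ is a point of tangency of $D'$ and $E'$.

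So $\sigma(D)=D'$ is an automorphism of $W$ fixing no vertex. It reverses the cyclic order of the edges at every vertex, since $a_D$ maps $\partial D$ to $\partial D'$ reversing the boundary orientations. A node of length $1$ gives one $\sigma$-invariant edge, and a node of length $2$ gives two edges interchanged by $\sigma$. If there are $q$ invariant edges, then $W$ has $6p-6-q$ edges. Euler's formula gives
\begin{equation}\label{eq:euler}
\sum_f(|f|-3)=q,
\end{equation}
where $|f|\ge3$ is the number of sides of the face $f$.

Since $\sigma$ reverses orientation and interchanges the ends of an invariant edge, it preserves each of the two sides of that edge. It acts on a face having such a side as a reflection with no fixed corner. That face therefore has an even number of sides, exactly two of which are invariant. So there are $q$ such faces. By \eqref{eq:euler} they are quadrilaterals, and all other faces are triangles.

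Each quadrilateral has four distinct vertices $D,D',E',E$. Adding a central vertex to each, we obtain a $\sigma$-invariant simplicial triangulation of the sphere. By the Koebe--Andreev--Thurston theorem \cite[Ch.~13]{thurston}, it is the nerve of a circle packing, unique up to conformal and anticonformal maps. By uniqueness, $\sigma$ is induced by an anticonformal involution $J$ of this packing. Discard the added discs, and let $G'$ be the neoclassical group generated by the corresponding $b_D$.

By \eqref{eq:b}, the isomorphism $a_D\mapsto b_D$ takes parabolic elements to parabolic elements. So does its inverse, as $G'$ has at most $3p-3$ nodes. Hence $\hG$ and $G'$ are conjugate, by \cite{KMS}; the conjugating map can be taken to be conformal, because $J$ normalizes $G'$.

If $J$ has no fixed point, it is conjugate to the antipodal map, $q=0$, and we have (b). Otherwise $J$ is the reflection in a circle, which misses all $2p$ open discs. Take the $p$ discs on one side of this circle, together with the whole disc on its other side. These $p+1$ discs have one tangency for each $\sigma$-orbit of edges of $W$. That makes $3p-3=3(p+1)-6$ tangencies, and we have (a).
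\end{proof}

\noindent
{\bf Remark.} In genus $2$ the list consists of the thrice punctured sphere group and the Apollonian group. In genus $3$ it consists of the group (a) of the tetrahedral packing and the group (b) of the octahedral packing. In (a) and (b) the defining circles pass at most twice through each node. So for $p\ge3$, complexity at least $3$, in the sense of \cite{HM}, already gives a full neighborhood containing no classical Schottky group.

\section{Some limits that cannot be defined by circles}
We now show that the hypothesis of Theorem \ref{thm:acyl} cannot be dropped.

\begin{Thm}\label{thm:example}
For every $p\ge3$ there is a noded Schottky group $\hG$ of genus $p$ which is a limit of classical Schottky groups, and such that no group of the same type is a classical $T$-Schottky group. In particular, no group of this type is neoclassical.
\end{Thm}

\subsection{The group}
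Let $G_0=\langle a,b\rangle$ be a Fuchsian group representing a once punctured torus, acting on the upper half-plane, with $k=[a,b]$ given by $k(z)=z+2$. The elliptic involution of the torus lifts to $z\mapsto z+1$, and it reverses every simple geodesic from the puncture to itself. The vertical lifts of such a geodesic therefore have real parts $s+{\mathbb Z}$, for some $s$. Two disjoint geodesics of this kind cut the torus into an ideal quadrilateral. The four circles carrying its sides define $G_0$ as a classical $T$-Schottky group.

Let $\beta_0$ be such a geodesic, and let $\beta_n$ be its image under the $n$th power of the Dehn twist about a simple closed geodesic meeting it once. Then $\beta_n$ and $\beta_{n+1}$ are disjoint. The $\beta_n$ have vertical lifts ending at points $s_n=c^n(s_0)$, where $c\in G_0$ is hyperbolic and represents the closed geodesic. So $s_n$ converges, and after a translation we may assume that $s_n\to1/2$.

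Let $E$ be the disc with center $10i$ and radius $1/2$. Let $r_\pm$ be the reflections in the lines $\Re z=\pm1/2$, and set $e=r_+r_E$. Then $k=r_+r_-$, $e$, and $k^{-1}e=r_-r_E$ are all parabolic. Let $f_1,\ldots,f_{p-3}$ pair $2p-6$ discs with disjoint closures lying in $\{|z-20i|<1/4\}$. Set
$$H=\langle k,e,f_1,\ldots,f_{p-3}\rangle,\qquad \hG=\langle a,b,e,f_1,\ldots,f_{p-3}\rangle .$$
The group $H$ is neoclassical, with discs $\{\Re z<-1/2\}$, $\{\Re z>3/2\}$, $E$, $E+1$ and the small discs. The half-plane $\{\Im z\le5\}$ is precisely invariant under $\langle k\rangle$ in $H$. By Shimizu's lemma, $\{\Im z>2\}$ is precisely invariant under $\langle k\rangle$ in $G_0$. By the first combination theorem \cite[VII.C]{book}, $\hG=G_0*_{\langle k\rangle}H$ is discrete and geometrically finite. It is free on the $p$ generators displayed, so it is a noded Schottky group.

\subsection{Proof of Theorem \ref{thm:example}}
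Consider the circles of $G_0$ given by $\beta_n$ and $\beta_{n+1}$. The vertical lines among them have real parts $\{s_n,s_{n+1}\}+{\mathbb Z}$. Two consecutive ones bound a strip $\Sigma_n$ converging to $\{|\Re z|<1/2\}$. The part of $\Sigma_n$ above height $2$ lies in a tile $\Pi_n$. The corresponding part of $\Sigma_n+1$ lies in a tile $g_n^{-1}(\Pi_n)$, where $g_n\in G_0\setminus\langle k\rangle$.

Let $E_n$ be the disc inscribed in $\Sigma_n$ with center at height $10$. Let $e_n$ be the reflection in $\partial E_n$, followed by the Euclidean reflection interchanging $E_n$ and $E_n+1$. Then $e_n\to e$. The disc $g_n(E_n+1)$ lies in $\Pi_n$, below height $2$, and $g_ne_n$ maps $E_n^*$ onto it. For large $n$, the four discs of $\Pi_n$, the discs $E_n$ and $g_n(E_n+1)$, and the small discs are pairwise disjoint. Hence
$$\langle a,b,e_n,f_1,\ldots,f_{p-3}\rangle=\langle G_0,g_ne_n,f_1,\ldots,f_{p-3}\rangle$$
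is a classical $T$-Schottky group of genus $p$. These groups converge to $\hG$, and each is a limit of classical Schottky groups. So $\hG$ is also such a limit.

Now suppose that a classical $T$-Schottky group has the same type as $\hG$. Use the same names for corresponding elements, and measure word length in its defining generators. The non-commuting parabolic elements $k$ and $k^{-1}e$ have parabolic product $e$, so they generate the Fuchsian group of a thrice punctured sphere. A non-trivial commutator in a free group has length at least $4$. By Lemma \ref{lem:pants}, it follows that $|k|=4$ and $|e|=|k^{-1}e|=1$. Since $e$ and $k^{-1}e$ have the same image in the abelianization, they are conjugate to the same letter, and hence to each other. But in the basis $a,b,e,f_1,\ldots,f_{p-3}$ they are cyclically reduced words of lengths $1$ and $5$. This contradiction completes the proof. \qed

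\end{document}
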